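# The smile formula with leverage and long memory: all orders, and its range of validity

Claude

*Autonomous unpublished manuscript*

02.50 Probability theory, stochastic processes and statistics
05.40 Fluctuation phenomena and random processes

**Abstract.** We prove that the cumulant expansion of option prices holds to every order, with a remainder of optimal order, for volatility models with long memory, non-Gaussian increments and arbitrary leverage. The fluctuations of the volatility need not be small. One parameter controls the error, and the same estimate covers rough volatility at short maturity and fast mean reversion. For sign-symmetric increments with long memory we also give a necessary and sufficient condition for the kurtosis to determine the smile. A power-law volatility correlation is not enough.

The smile of an option market records how far price changes are from Gaussian. Potters, Cont and Bouchaud [1] related its curvature to the kurtosis of the underlying, and explained its slow decay with maturity by volatility correlations $g(\ell)\sim\ell^{-\lambda}$, $0<\lambda<1$. Their formula comes from truncating a cumulant series. Under long memory the classical theorems do not justify this truncation, and in practice it can be inaccurate [2].

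The series has since been extended to correlated price and volatility ("leverage") [3], and its coefficients have been organised to all orders [4]. Higher-order error estimates exist for small volatility of volatility [5], short maturities [6] and fast Markovian factors [7], and there are Edgeworth expansions for weakly dependent returns [8]. For long memory with volatility fluctuations of order one, the best results we know are those of Garnier and Sølna [9] and Fukasawa [10]. They are of first order, and [10] excludes perfect correlation. At maturity $T$ they give the skew, of order $T^{-\lambda/2}$, with a remainder $o(T^{-\lambda/2})$. The curvature studied in [1] is of order $T^{-\lambda}$ and is lost in that remainder. We obtain it here, together with every later term, at the cost of more smoothness than [10] requires.

More precisely, let $\bar\sigma^2T$ be the variance of the price change, $x_s$ the strike, and

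$$Z=\frac{x_T-x_0}{\bar\sigma\sqrt T},\qquad u=\frac{x_s-x_0}{\bar\sigma\sqrt T}.$$

Write $\kappa_m$ for the cumulants of $Z$, $\phi$ for the standard Gaussian density, and $c(v,u)=\int(\sqrt v\,x-u)^+\phi(x)\,dx$. With the fair-game pricing rule of [1], the implied volatility $\Sigma$ is defined by $E(Z-u)^+=c(\Sigma^2/\bar\sigma^2,u)$. The formula of [1] is

$$\frac{\Sigma}{\bar\sigma}\simeq1+\frac{\kappa_4}{24}(u^2-1).\tag{1}$$

Let us rescale time to $[0,1]$ and consider

$$Z=\int_0^1\sigma_t\cdot dW_t,$$

where $W$ is a $d$-dimensional Brownian motion and $\sigma$ is adapted. We write $E_t$ for conditional expectation and $D_s$ for the Malliavin derivative, which measures the response to the noise at time $s$. All integrands belong to the space $\mathbb D^\infty(L^2[0,1];\mathbb R^d)$ of Malliavin-smooth processes [11].

Fix $\varepsilon\in(0,1]$. We say that an adapted process $a$ has *size* $\beta$ if, for all $r\ge0$ and $p<\infty$, the function

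$$(t,s_1,\dots,s_r)\mapsto\|D_{s_1}\cdots D_{s_r}a_t\|_{L^p},$$

integrated over all its variables except any chosen one, is essentially bounded by $C_{r,p}\,\beta\,\varepsilon^r$. For $r=0$ this means $\|a_t\|_{L^p}\le C_{0,p}\beta$. The response to a single shock may thus be large; only its integral must be small. Our hypothesis is

$$\sigma\text{ has size }1,\qquad\int_0^1|E\sigma_t|^2dt\ge c_0>0.\tag{2}$$

The variance of $Z$ is then bounded above and below, and we normalise it to one. Constants $C$ depend only on $d$, $c_0$, the $C_{r,p}$ and the indices involved. They do not otherwise depend on the model, nor on $\varepsilon$.

Let $q_n$ be the Edgeworth density of order $n$. Its Fourier transform $\hat q_n(\xi)$ is $e^{-\xi^2/2}$ times the Taylor polynomial of degree $n$ in $\theta$, evaluated at $\theta=1$, of

$$\exp\sum_{m\ge3}\theta^{m-2}\kappa_m\frac{(i\xi)^m}{m!}.$$

**Theorem 1.** *Under (2), $|\kappa_m|\le C\varepsilon^{m-2}$ for every $m\ge3$. For all $n,r\ge0$ and every Borel payoff with $|f(x)|\le(1+|x|)^r$,*

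$$\Big|Ef(Z)-\int f(x)\,q_n(x)\,dx\Big|\le C\varepsilon^{n+1}.\tag{3}$$

General expansion schemes on Wiener space either assume a hierarchy of this kind or work in a fixed chaos [12]. Here the hierarchy follows from one estimate. For two processes define

$$(a\circ a')_t=E_tD_t\int_0^1a_v\cdot a'_v\,dv.$$

By the Clark–Ocone formula, $\int a\cdot a'\,dv$ is its mean plus $\int(a\circ a')\cdot dW$.

**Lemma 1.** *If $a$ and $a'$ have sizes $\beta$ and $\beta'$, then $a\circ a'$ has size $\varepsilon\beta\beta'$.*

*Proof.* We have $D_sE_t=\mathbf 1_{s\le t}E_tD_s$, and $E_t$ contracts $L^p$. The Leibniz rule and Hölder's inequality therefore give

$$\|D_{s_1}\cdots D_{s_r}(a\circ a')_t\|_{L^p}\le\sum_I\int_0^1\|D_Ia_v\|_{L^{2p}}\|D_{I^c}a'_v\|_{L^{2p}}\,dv,$$

where $I$ runs over the subsets of the variables $\{t,s_1,\dots,s_r\}$. Hold one variable fixed. By symmetry we may suppose that it lies in $I$. Integrating over $I^c$ at fixed $v$ gives at most $C\beta'\varepsilon^{|I^c|}$. Integrating next over $v$ and the rest of $I$ gives at most $C\beta\varepsilon^{|I|}$. The product is $C\beta\beta'\varepsilon^{r+1}$. ∎

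*Proof of Theorem 1.* We first treat low frequencies, using the martingale cumulant recursion of [4, 13]. Put

$$a^1=\sigma,\qquad a^m=\frac12\sum_{j=1}^{m-1}a^j\circ a^{m-j},\qquad \Phi^m_t=\frac12\sum_{j=1}^{m-1}\int_0^ta^j\cdot a^{m-j}\,dv\quad(m\ge2).$$

By Lemma 1 and induction, $a^m$ has size $\varepsilon^{m-1}$. Let $M^1_t=E_tZ$, and $M^m_t=E_t\Phi^m_1$ for $m\ge2$, so that $dM^m=a^m\cdot dW$. Hölder's and Doob's inequalities give

$$\big\|\sup_t|\Phi^m_t|\big\|_{L^p}+\big\|\sup_t|M^m_t|\big\|_{L^p}\le C\varepsilon^{m-2}\qquad(m\ge2).\tag{4}$$

Fix $L\ge3$, let $z=i\xi$, and set $\mathcal M=\sum_{m=1}^Lz^mM^m$. Its bilinear bracket satisfies

$$\frac12\langle\mathcal M\rangle_t=\sum_{m=2}^Lz^m\Phi^m_t+R_t,\qquad R_t=\frac12\sum_{\substack{j,l\le L\\ j+l>L}}z^{j+l}\int_0^ta^j\cdot a^l\,dv.$$

The local martingale $\mathcal E=\exp(\mathcal M-\frac12\langle\mathcal M\rangle)$ can thus be written

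$$\mathcal E_t=\exp\Big(i\xi M^1_t-\frac{\xi^2}2E_t\int_t^1|\sigma_v|^2dv+Q_t\Big),\qquad Q_t=\sum_{m=3}^Lz^m(M^m_t-\Phi^m_t)-R_t.$$

In particular $|\mathcal E_t|\le e^{|Q_t|}$. Its end values are $\mathcal E_0=e^{P(z)}$, where $P(z)=\sum_{m=2}^Lz^mE\Phi^m_1$, and $\mathcal E_1=e^{i\xi Z-R_1}$, with $R_1=-Q_1$. For $|\xi|\le\varepsilon^{-1/4}$, Eq. (4) and the sizes of the $a^j$ give

$$\big\|\sup_t|Q_t|\big\|_{L^p}\le C\varepsilon|\xi|^3,\qquad E|R_1|\le C\varepsilon^{L-1}|\xi|^{L+1}.$$

Suppose that $\varepsilon|\xi|^3$ is small enough for $|Q_0|<1$, and stop $\mathcal E$ when $|Q|$ reaches $1$. The stopped process is bounded by $e$, so it is a martingale. If no stopping occurs, then $|\mathcal E_1-e^{i\xi Z}|\le e|R_1|$. Hence

$$|Ee^{i\xi Z}-e^{P(i\xi)}|\le(1+e)\Pr(\sup|Q|\ge1)+eE|R_1|\le C\big[(\varepsilon|\xi|^3)^L+\varepsilon^{L-1}|\xi|^{L+1}\big].\tag{5}$$

Letting $\xi\to0$ identifies $\kappa_m=m!\,E\Phi^m_1$ for $m\le L$. With (4), this proves the cumulant bounds.

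Eq. (3) is trivial when $\varepsilon$ is bounded below, so from now on $\varepsilon$ is small. On $|\xi|\le\varepsilon^{-1/4}$ the right side of (5) is $O(\varepsilon^{(L-1)/4})$, and $|\kappa_m\xi^m|\le C\varepsilon^{(m-2)/4}$ for $m\ge3$. Taylor's formula in $\theta$ yields

$$|Ee^{i\xi Z}-\hat q_{L-2}(\xi)|\le C\varepsilon^{(L-1)/4},\qquad|\xi|\le\varepsilon^{-1/4}.\tag{6}$$

For high frequencies we use Malliavin's integration by parts with a cutoff, in the single direction $h_t=E\sigma_t$. Write $\partial=\int h_s\cdot D_s\,ds$ and $X=\int h\cdot dW$. Then $\|\partial^j\sigma_t\|_{L^p}\le C\varepsilon^j$, and

$$\partial^jZ=\int\partial^j\sigma\cdot dW+j\int h\cdot\partial^{j-1}\sigma\,dt.$$

So every $\partial^jZ$ is bounded in every $L^p$. Moreover $J=\partial Z$ satisfies

$$J-\int|h|^2dt=\int(\partial\sigma+h\circ\sigma)\cdot dW,$$

which is $O(\varepsilon)$ in every $L^p$ by Lemma 1. Let $\chi\in[0,1]$ be a smooth function of $J$, equal to $0$ for $J\le c_0/3$ and to $1$ for $J\ge c_0/2$. By (2), $E(1-\chi)\le C\varepsilon^p$ for every $p$. The identity $E\,\partial\Psi=E[X\Psi]$ gives

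$$E[\Psi e^{i\xi Z}]=\frac1{i\xi}E\Big[\Big(\frac{X\Psi}J-\partial\frac\Psi J\Big)e^{i\xi Z}\Big].$$

We apply this $p$ times, starting from $\Psi=\chi$. Only polynomials in $X$ and the $\partial^jZ$ appear, multiplied by bounded functions of $J$. Therefore

$$|E[\chi e^{i\xi Z}]|\le C|\xi|^{-p}\quad\text{for every }p.\tag{7}$$

The measure $E[\chi;Z\in dx]$ thus has a density. By (6), (7) and Fourier inversion, that density differs uniformly from $q_{L-2}$ by $O(\varepsilon^{(L-2)/4})$. The region $|x|\le1/\varepsilon$ contributes $O(\varepsilon^{(L-2)/4-r-1})$ to the error for $f$. The region $|x|>1/\varepsilon$ and the weight $1-\chi$ contribute less than any power of $\varepsilon$, since all moments of $Z$ are bounded.

Choose $L$ with $(L-2)/4\ge n+r+2$. Finally, $q_{L-2}-q_n$ is $\phi$ times a polynomial of bounded degree with coefficients $O(\varepsilon^{n+1})$. This proves (3). ∎

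The exponent in (3) is optimal. Indeed $(q_{n+1}-q_n)/\phi$ is a polynomial of degree $3n+3$ whose leading coefficient is a fixed multiple of $\kappa_3^{n+1}$. If $|\kappa_3|\asymp\varepsilon$, its $L^1(\phi)$ norm is of order $\varepsilon^{n+1}$, and (3) at order $n+1$ shows that this error is attained.

The smile now follows by inversion. With $H_m$ the Hermite polynomials,

$$\int(x-u)^+H_m(x)\phi(x)\,dx=H_{m-2}(u)\phi(u),$$

$$c((1+w)^2,u)=c(1,u)+\phi(u)\big(w+\tfrac12u^2w^2\big)+O(w^3).$$

Taking $n=2$, we find, uniformly for bounded $u$,

$$\boxed{\;\frac{\Sigma}{\bar\sigma}=1+\frac{\kappa_3}6u+\frac{\kappa_4}{24}(u^2-1)-\frac{\kappa_3^2}{24}(2u^2-1)+O(\varepsilon^3).\;}\tag{8}$$

The form of these terms is classical; the remainder is what is new. Larger $n$ gives $\Sigma$ to any order. If $Z$ is symmetric, $n=3$ gives (1) with error $O(\varepsilon^4)$.

Geometric models are covered too. If $dS/S=\omega\,\sigma\cdot dW$ with bounded total volatility $\omega$, the centred variable $\omega^{-1}\log S_1$ equals $\int(\sigma-\frac\omega2\,\sigma\circ\sigma)\cdot dW$. By Lemma 1 this integrand satisfies (2) for small $\varepsilon$, so (3) applies to puts. The cumulant series behind the Bergomi–Guyon expansion [3, 4] is therefore valid to all orders, with $\varepsilon$ replacing the volatility of volatility.

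Let us now check (2) in concrete models. Take

$$\sigma_t=F_t(U_t),\qquad U_t=\int_0^tk(t,s)\,dW_s,$$

where $U$ may be a vector and $\sup_t\int|k(t,s)|^2ds\le C$. Suppose that $F_t$ and each of its derivatives grow at most exponentially, uniformly in $t$. The chain rule gives

$$\|D_{s_1}\cdots D_{s_r}\sigma_t\|_{L^p}\le C\prod_i|k(t,s_i)|.$$

So $\sigma$ has size $1$ whenever $\varepsilon$ bounds both $\sup_t\int|k|\,ds$ and $\sup_s\int|k|\,dt$. The second condition in (2) holds if, for instance, $\sigma_t$ is a fixed unit vector times a fixed positive function of $U_t$ plus a bounded shift. The price–volatility correlation $\rho$ can be anywhere in $[-1,1]$.

A memory kernel $K$ in physical time corresponds to $k(t,s)=\sqrt T\,K(T(t-s))$. Hence

$$\varepsilon=\frac1{\sqrt T}\int_0^T|K(t)|\,dt.\tag{9}$$

Up to constants, this is $T^H$ for rough volatility at short maturity, $T^{-1/2}$ for integrable $K$ at long maturity, and $T^{-\lambda/2}$ for the long-memory kernel $K(t)\sim t^{-(1+\lambda)/2}$.

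The discrete product model of [1] fits in the same frame when its scale factor is driven by a Gaussian process. For $1\le k\le N$ let

$$\delta x_k=\gamma_k\Lambda(\eta'_k),\qquad\gamma_k=F\Big(\sum_{j\ge1}K_j\eta_{k-j}\Big),\qquad|K_j|\le Cj^{-(1+\lambda)/2}.$$

The pairs $(\eta_k,\eta'_k)$ are independent standard Gaussian pairs with correlation $\rho$. The function $F$ is positive, $\Lambda$ is strictly increasing with $E\Lambda(\eta')=0$, and both satisfy the growth condition above. This allows skewed innovations with exponential or lognormal tails.

Realise $\eta_k$ and $\eta'_k$ as unit increments of correlated Brownian motions $W$ and $B$. Then

$$\delta x_k=\int_{k-1}^k\gamma_k\,E_t\Lambda'(\eta'_k)\,dB_t,$$

and $E_t\Lambda'(\eta_k')$ is a smooth function of $B_t-B_{k-1}$. The integrand has the form just treated, with $\varepsilon=CN^{-\lambda/2}$. Its mean $E\gamma_k\,E\Lambda'(\eta')$ is bounded below.

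The past can be handled in two ways.

- *Conditionally on the past*, the argument of $F$ is shifted by $\sum_{j\ge k}K_j\eta_{k-j}$. These Gaussian shifts have variance $O(k^{-\lambda})$ and so are almost surely bounded. Theorem 1 applies, with constants depending on their bound.
- *For the historical law*, realise $\eta_{-j}$ as a normalised increment over an interval of negative rescaled time, of length $1/N$ for $0\le j<N$ and $N^\lambda j^{-1-\lambda}$ for $j\ge N$. Set $\sigma=0$ there. The total length is bounded, and on the intervals with $j\ge N$ the kernel is $O(N^{-\lambda/2})$. Hence again $\varepsilon=CN^{-\lambda/2}$.

In both cases (8) holds with error $O(N^{-3\lambda/2})$. For $\rho=0$ and odd $\Lambda$, which is the symmetric situation of [1], formula (1) holds with error $O(N^{-2\lambda})$.

The recursion also gives the term structure with leverage. Consider

$$dx_t=F(U_t)\,dB_t,\qquad U_t=m_t+\int_0^tK(t-s)\,dW_s,\qquad d\langle B,W\rangle=\rho\,dt,$$

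with $F$ as above. The bounded function $m_t\to0$ records the past. Suppose that $K\in L^2$, $|K(t)|\le Ct^{b-1}$ and $K(t)\sim k_0t^{b-1}$ at infinity, where $b=(1-\lambda)/2$. Put $G=F^2$. In rescaled time and before normalisation, the third and fourth cumulants are

$$3E\int\sigma\cdot(\sigma\circ\sigma)=3\rho\iint_{s<t}k(t,s)\,E[F(U_s)G'(U_t)],$$

$$\begin{aligned}3E\int|\sigma\circ\sigma|^2&+12E\int\sigma\cdot\big(\sigma\circ(\sigma\circ\sigma)\big)=3\int_0^1E\Big(\int_s^1k(t,s)E_sG'(U_t)\,dt\Big)^2ds\\&+12\rho^2\iiint_{r<s<t}k(t,s)\,E\Big[F(U_r)\big(k(s,r)F'(U_s)G'(U_t)+k(t,r)F(U_s)G''(U_t)\big)\Big].\end{aligned}$$

Let $f_j$ and $g_j$ be the means of $F^{(j)}$ and $G^{(j)}$ under the centred Gaussian law of variance $\int_0^\infty K^2$. As $T\to\infty$, the values of $U$ at distinct rescaled times become independent with this law, and $E_sG'(U_t)\to g_1$ in $L^2$. Also $T^{\lambda/2}k(t,s)\to k_0(t-s)^{b-1}$, with domination. It follows that

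$$T^{\lambda/2}\kappa_3\to\frac{3\rho k_0f_0g_1}{g_0^{3/2}\,b(b+1)},\qquad T^\lambda\kappa_4\to\frac{3k_0^2}{g_0^2}\left[\frac{g_1^2+2\rho^2f_0^2g_2}{b^2(2b+1)}+4\rho^2f_0f_1g_1\frac{\Gamma(b)^2}{\Gamma(2b+2)}\right].\tag{10}$$

The first limit recovers the skew of [9], and shows that (3) is sharp when $\rho k_0g_1\ne0$. Together with (8), the two limits determine the curvature. Leverage preserves its order $T^{-\lambda}$ but changes its amplitude.

For $\rho=0$ and $k_0g_1\neq0$ one can also compare the kurtosis priced today with the historical one. In the latter, $s$ runs over $(-\infty,1)$. The factor $1/(2b+1)$ is then replaced by the integral $\int_{-\infty}^1[(1-s)^b-(-s)_+^b]^2ds$, which normalises fractional Brownian motion. The ratio of the two kurtoses tends to $\Gamma(2b+1)\cos(\pi b)/\Gamma(b+1)^2$, the prediction constant of that process [14]. It is about $0.85$ for the value $\lambda=0.6$ of [1].

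Hypothesis (2) constrains correlations of all orders, whereas the argument of [1] uses only $g(\ell)$. We now determine exactly what more is needed.

Let the $\delta x_k$ be stationary, with unit variance and finite fourth moment. Suppose that their signs are independent fair coins, independent of the whole sequence of magnitudes. This includes the model of [1] with any stationary scale factor and any symmetric innovation law, subject to these moment conditions. It also includes ARCH models with symmetric innovations. Put

$$Y=\frac1N\sum_{k=1}^N\delta x_k^2-1,\qquad v_N=EY^2.$$

Averaging over the signs gives $\kappa_4=3v_N-2E\delta x^4/N$, which is the kurtosis formula of [1]. We assume long memory in the form $v_N\to0$ and $Nv_N\to\infty$. This holds whenever $g(\ell)\sim C\ell^{-\lambda}$.

**Theorem 2.** *Uniformly for bounded $u$,*

$$\frac\Sigma{\bar\sigma}=1+\frac{E\,c(1+Y,u)-c(1,u)}{\phi(u)}+o(\kappa_4).\tag{11}$$

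*Formula (1) holds with error $o(\kappa_4)$ at every $u$ if and only if*

$$E[Y^2;\,|Y|>\theta]=o(v_N)\quad\text{for every }\theta>0.\tag{12}$$

The usual Berry–Esseen error $N^{-1/2}$ exceeds $\kappa_4$ when $\lambda>1/2$, so we need a finer bound. Its proof borrows Haagerup's treatment of products of cosines [15].

**Lemma 2.** *For independent fair signs $e_k$ and reals $b_k$ with $V=\sum b_k^2>0$,*

$$\sup_u\Big|E\Big(\sum b_ke_k-u\Big)^+-c(V,u)\Big|\le C\,V^{-3/2}\sum b_k^4.$$

*Proof.* Take $V=1$, discard zero weights, and let $b_*=\max|b_k|$. Since $|x|=\frac2\pi\int_0^\infty(1-\cos xt)\,t^{-2}dt$, it suffices to bound

$$\int_0^\infty\Big|\prod_k\cos b_kt-e^{-t^2/2}\Big|\frac{dt}{t^2}.$$

For $|x|\le\pi/2$ we have $0\le\cos x\le e^{-x^2/2}\le\cos x+x^4/8$. On $t\le1/b_*$, replacing the factors one at a time therefore bounds the difference by $Ct^4e^{-t^2/2}\sum b_k^4$.

On $t>1/b_*$ the Gaussian term contributes at most $Cb_*^4$. For the product, the weighted arithmetic–geometric inequality gives

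$$\prod_k|\cos b_kt|\le\sum_kb_k^2\,|\cos b_kt|^{1/b_k^2}.$$

On the period centred at $t_j=j\pi/|b_k|$, we have $|\cos b_kt|^{1/b_k^2}\le e^{-(t-t_j)^2/2}$. The period $j=0$ contributes at most $Cb_*^4$ to its integral against $t^{-2}dt$, and each period $j\ge1$ at most $Cb_k^2/j^2$. Summing with weights $b_k^2$ gives $C\sum b_k^4$. ∎

*Proof of Theorem 2.* Condition on the magnitudes and apply Lemma 2 with $b_k=|\delta x_k|/\sqrt N$, so that $V=1+Y$. Fix $\theta<1/2$. The event $V\ge\theta$ contributes an error $O(\theta^{-3/2}/N)$. The event $V<\theta$ has probability at most $4v_N$, and on it the error is at most $C\sqrt\theta$. Letting $N\to\infty$ and then $\theta\to0$ gives

$$E(Z-u)^+=E\,c(1+Y,u)+o(v_N).$$

Introduce the probability measure $\mu_N(dy)=y^2\Pr(Y\in dy)/v_N$ and the kernel

$$\mathcal J(y,u)=\frac{c(1+y,u)-c(1,u)-y\phi(u)/2}{y^2},\qquad \mathcal J(0,u)=\frac{(u^2-1)\phi(u)}8.$$

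This kernel is bounded and continuous for $y\in[-1,\infty]$, with $\mathcal J(\infty,u)=0$. As $EY=0$,

$$E\,c(1+Y,u)-c(1,u)=v_N\int\mathcal J(y,u)\,\mu_N(dy).$$

The price correction is thus $O(v_N)$. Inverting it and using $\kappa_4\sim3v_N$ proves (11). Condition (12) says that $\mu_N$ converges to the point mass at $0$, and then (11) reduces to (1).

Conversely, suppose that (1) holds with error $o(\kappa_4)$, and let $\mu$ be a limit point of $\mu_N$ on the compact interval $[-1,\infty]$. Then $\int\mathcal J(y,u)\mu(dy)=\mathcal J(0,u)$ for every $u$. The integral $\int|\mathcal J(y,u)|\,du$ is bounded in $y$: near $0$ by Taylor's formula, and elsewhere by $1/|y|$. We may therefore take Fourier transforms in $u$. With $x=\xi^2/2$, this gives

$$\int\frac{e^{-xy}-1+xy}{y^2}\,\mu(dy)=\frac{x^2}2\qquad(x>0).$$

The integrand is nonnegative. Any mass on $y<0$ would make the left side grow exponentially in $x$. For $0<y\le\infty$ the integrand is strictly less than $x^2/2$. Hence $\mu$ is the point mass at $0$, which is (12). ∎

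Condition (12) can fail for bounded volatility with exactly the correlation decay of [1]. Consider the familiar construction of long memory from long regimes [16]. Divide time by a stationary renewal process whose integer durations $\mathcal D$ satisfy $\Pr(\mathcal D>n)\sim Cn^{-1-\lambda}$. In each regime draw $\gamma^2=1/2$ or $3/2$ by a fair coin, and multiply $\gamma$ by independent standard Gaussian innovations.

Two times at distance $\ell$ share a regime with probability

$$p_\ell=\frac{E(\mathcal D-\ell)^+}{E\mathcal D}\sim C'\ell^{-\lambda}.$$

The covariance of the squared increments at lag $\ell\geq1$ is $p_\ell/4$. Thus $g(\ell)\sim C''\ell^{-\lambda}$ and $v_N\asymp N^{-\lambda}$. But with probability $p_{N-1}\asymp N^{-\lambda}$ the whole window lies in one regime, and then $|Y|$ is close to $1/2$ by the law of large numbers. So (12) fails. Formula (1) is wrong at leading order in this model, and (11) replaces it.

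In conclusion, the cumulant description of the smile is valid to all orders under hypothesis (2). For Gaussian-driven volatility its expansion parameter is (9), whatever the memory and the leverage. For sign-symmetric increments with long memory, the kurtosis fixes the smile precisely when large excursions of the realised variance carry a negligible share of its mean square fluctuation. The smile expansions concern strikes within a bounded number of standard deviations and assume fair-game pricing. The wings and risk premia are not addressed.

**References**

[1] M. Potters, R. Cont, J.-P. Bouchaud, *Financial markets as adaptive ecosystems*, arXiv:cond-mat/9609172.

[2] L. De Leo, V. Vargas, S. Ciliberti, J.-P. Bouchaud, *We've walked a million miles for one of these smiles*, arXiv:1203.5703.

[3] L. Bergomi, J. Guyon, *Stochastic volatility's orderly smiles*, Risk (May 2012).

[4] E. Alòs, J. Gatheral, R. Radoičić, Quant. Finance 20 (2020); F. Bourgey, J. Gatheral, *Demystifying the Bergomi–Guyon expansion*, arXiv:2609.17869.

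[5] O. Akdogan, *Vol-of-vol expansion for (rough) stochastic volatility models*, arXiv:1910.03245.

[6] O. El Euch, M. Fukasawa, J. Gatheral, M. Rosenbaum, SIAM J. Financial Math. 10 (2019).

[7] J.-P. Fouque, M. Lorig, R. Sircar, Finance Stoch. 20 (2016).

[8] M. Jirak, *Edgeworth expansions for volatility models*, arXiv:2111.00529.

[9] J. Garnier, K. Sølna, *Option pricing under fast-varying long-memory stochastic volatility*, arXiv:1604.00105.

[10] M. Fukasawa, *Martingale expansion for stochastic volatility*, arXiv:2601.09324; *Yet another asymptotic formula for implied volatility*, arXiv:2609.13961.

[11] D. Nualart, *The Malliavin Calculus and Related Topics*, Springer (2006). Malliavin smoothness is preserved by inner products and by $D$. It is also preserved by the adapted projection, by Meyer's inequalities, since that projection is bounded on $L^p$ for $1<p<\infty$ and commutes with the Ornstein–Uhlenbeck semigroup. All the processes $a\circ a'$ above are therefore smooth.

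[12] C. Tudor, N. Yoshida, *High order asymptotic expansion for Wiener functionals*, arXiv:1909.09019, where Fourier inversion of a truncated characteristic function is also used; P. Mansanarez, G. Poly, Y. Swan, *Edgeworth expansion on Wiener chaos*, arXiv:2510.14002.

[13] H. Lacoin, R. Rhodes, V. Vargas, Probab. Theory Relat. Fields 185 (2023); P. Friz, J. Gatheral, R. Radoičić, *Forests, cumulants, martingales*, arXiv:2002.01448; M. Fukasawa, K. Matsushita, arXiv:2010.08293. The recursion is theirs. The norms that we use to estimate it resemble the $L^1$–$L^\infty$ norms of constructive field theory.

[14] B. Mandelbrot, J. Van Ness, SIAM Rev. 10 (1968); G. Gripenberg, I. Norros, J. Appl. Probab. 33, 400 (1996). The integral in the text equals $\Gamma(b+1)^2/[\Gamma(2b+2)\cos\pi b]$.

[15] U. Haagerup, *The best constants in the Khintchine inequality*, Studia Math. 70 (1981).

[16] M. Taqqu, J. Levy, in *Dependence in Probability and Statistics*, Birkhäuser (1986); M. Liu, J. Econometrics 99 (2000).
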